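\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\boldsymbol{V}_{\!\sigma}}
\newcommand{\Ls}{\boldsymbol{L}^2_{\sigma}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ul}{\mathrm{uloc}}
\newcommand{\dd}{\mathrm{d}}
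\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\begin{document}
\title{A short proof of global well-posedness for a two-dimensional
Navier-Stokes-Cahn-Hilliard-Boussinesq system with singular potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a diffuse interface model for two incompressible fluids in a bounded
planar domain. The potential is logarithmic, and the viscosity, conductivity and
surface tension depend on the temperature. We give a short, self-contained proof
of L.-X. Chen's well-posedness theory for this model: existence and uniqueness of
global weak and strong solutions, uniform-in-time bounds, and strict separation.
Weak solutions come from an ordinary Galerkin scheme, whose estimates close one
equation at a time. Uniqueness follows from a local monotonicity inequality.
Applied to time translates, the same inequality gives the strong solutions and
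leads to the H\"older bound for the temperature. No fixed point argument,
De Giorgi iteration or higher-order energy functional is needed.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
Let $\Omega\subset\mathbb{R}^2$ be a bounded smooth domain with outer normal $\bn$.
This paper concerns the system
\begin{align}
\bu_t+\bu\cdot\nabla\bu-\nabla\cdot(2\nu(\theta)\D\bu)+\nabla p
 &=-\nabla\cdot\sigma+(\mathrm{Ra}\,\theta-\mathrm{Ga})g\mathbf{e}_2,
 \qquad \nabla\cdot\bu=0, \label{NS}\\
\phi_t+\bu\cdot\nabla\phi&=\Delta\mu,\qquad \mu=-\Delta\phi+W'(\phi), \label{CH}\\
\theta_t+\bu\cdot\nabla\theta&=\nabla\cdot(\kappa(\theta)\nabla\theta) \label{heat}
\end{align}
in $\Omega\times(0,\infty)$, with the conditions
\begin{align}
(\bu,\phi,\theta)|_{t=0}=(\bu_0,\phi_0,\theta_0)\ \text{ in }\Omega,\qquad
\bu=\mathbf{0},\quad \partial_\bn\phi=\partial_\bn\mu=\theta=0\ \text{ on }\partial\Omega.
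\label{IBC}
\end{align}
The unknowns are the velocity $\bu$, pressure $p$, phase function $\phi$, chemical
potential $\mu$ and relative temperature $\theta$. The symbol $\D\bu$ denotes the
symmetric part of $\nabla\bu$, and $\mathbf{e}_2=(0,1)$. The capillary stress is
\[
\sigma=\lambda(\theta)\nabla\phi\otimes\nabla\phi
+\lambda(\theta)\big(\tfrac12|\nabla\phi|^2+W(\phi)\big)\mathbb{I}_2,
\qquad \lambda(\theta)=\lambda_0(a-b\theta),
\]
and its dependence on $\theta$ models the thermal Marangoni effect. The potential is
\[
W(s)=F(s)-\frac B2s^2,\qquad
F(s)=\frac A2\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big],\qquad 0<A<B.
\]
The numbers $\mathrm{Ra},\mathrm{Ga},g,\lambda_0,a,b$ are real constants.

The Allen-Cahn version of the model was analyzed by Wu and Xu \cite{WuXu} and by Wu
\cite{Wu}, whose global results assume a small initial temperature. Chen \cite{Chen}
proved that \eqref{NS}--\eqref{IBC} is globally well posed for large data. That proof
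uses a semi-Galerkin scheme, solved by Schauder's theorem from the existence theories
of the convective Cahn-Hilliard equation \cite{Abels} and of the quasilinear heat
equation. Its uniform bounds use the parabolic H\"older estimate of Sun and Zhang
\cite{SunZhang} and a fractional interpolation inequality. Its strong solutions
require a more regular version of the scheme, regularity theory for the Stokes problem
with variable viscosity, and a coupled higher-order energy inequality. Recently, Chen
and Wu \cite{ChenWu} constructed weak solutions of a more general model, with
unmatched densities and variable mobility, by an implicit-explicit time
discretization. Their two-dimensional theory again uses the H\"older interpolation
inequality. We do not treat that generalization.

Our purpose is to prove the results of \cite{Chen} by simpler means:
\begin{enumerate}
\item[(1)] (Theorem \ref{thm-weak}) there is exactly one global weak solution, and it
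is bounded uniformly in time;
\item[(2)] (Theorem \ref{thm-dep}) it depends continuously on the data (for data of
different mass, the estimate of \cite{Chen} needs an additional term, see Remark
\ref{rem-mass});
\item[(3)] (Theorem \ref{thm-strong}) for regular data it is a strong solution, and
$\phi$ stays away from $\pm1$.
\end{enumerate}

Two observations shorten the argument. First, the \emph{a priori} estimates are
triangular. Testing \eqref{CH} by $\phi$ bounds $\Delta\phi$ in $L^2_tL^2_x$, whatever
the velocity is. This controls the whole capillary stress, hence the velocity, and
then the free energy and the temperature. The total energy is never used. With one
scalar cut-off, these estimates hold for an ordinary Galerkin scheme, uniformly in
time, and a single limit produces the weak solution.

Second, the uniqueness estimate already contains the regularity theory. The system has
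the form $U_t+\A(U)=0$ in a Hilbert space in which $\A$ is locally monotone, and the
regular data of \cite{Chen} belong to the domain of $\A$. Comparing $U(\cdot+h)$ with
$U$ bounds $U_t$, and what remains is elliptic regularity at fixed time. The comparison
also gives $\|\theta(t)\|_{H^2}\leqslant Ct^{-1/2}$ for small $t$ and every weak
solution. The H\"older bound then follows from an $L^p$ energy estimate.

Several ingredients are borrowed. The transform $\Theta=\int_0^\theta\kappa$ is used in
\cite{SunZhang,Wu,HeLiao,Chen}. The dual norms for uniqueness and the integration by
parts in Lemma \ref{lem-visc} come from Giorgini, Miranville and Temam \cite{GMT}, and
the $L^4$ pressure estimate is due to Gal, Giorgini, Grasselli and Poiatti \cite{GGGP}.
Both are used in \cite{Chen}, and our monotonicity inequality is a condensed form of the
uniqueness calculation there. Comparison with time translates is classical for
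monotone operators \cite{Kato,Brezis}; see \cite{Abels} for monotone operator methods
in the convective Cahn-Hilliard equation. The elliptic facts in Appendix
\ref{app-ell}, including the use of Trudinger's inequality for separation, are known
\cite{MZ,GMT,GGG}. The $L^2$ identity for the Cahn-Hilliard equation, the quadratic
extension of $F$ and cut-offs depending on a norm are standard devices. We prove all
that we use, apart from the textbook facts in Section \ref{sec-ineq}.

\textit{Plan of the paper.} Section \ref{sec-pre} fixes the setting and states the
theorems. Section \ref{sec-weak} treats weak solutions and Section \ref{sec-strong}
treats strong solutions. Two stationary lemmas are proved in the appendices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec-pre}
\subsection{Notations}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of
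$L^2(\Omega)$, $\overline f$ for the mean of $f$, and $[f]_\gamma$ for its H\"older
seminorm. For a Banach space $E$, we abbreviate $L^\infty(0,\infty;E)$ to
$L^\infty(E)$ and set
$\|f\|_{L^q_\ul(E)}=\sup_{\tau\geqslant0}\|f\|_{L^q(\tau,\tau+1;E)}$.

The spaces $\Ls$ and $\V$ are the closures in $L^2$ and $H^1$ of the smooth, compactly
supported, divergence-free fields, and $V_0=\{f\in H^1:\overline f=0\}$. We give $\V$,
$V_0$ and $H_0^1$ the norm $\|\nabla\cdot\|$. The Stokes operator $S:\V\to\V'$ and the
Neumann operator $A_0:V_0\to V_0'$ are the Riesz isomorphisms. Functions act as
functionals through the $L^2$ product. In particular, $f$ and $f-\overline f$ define
the same element of $V_0'$.

\subsection{Useful inequalities}\label{sec-ineq}
As in \cite{Chen}, the functions $\nu,\kappa$ are twice differentiable and bounded
together with their first two derivatives, and $\nu\geqslant\underline\nu>0$,
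$\kappa\geqslant\underline\kappa>0$.

We use the Poincar\'e and Sobolev inequalities, the Aubin-Lions lemma, the $H^k$ and
$W^{2,p}$ regularity of the Dirichlet and Neumann Laplacians, and the identity
$2\|\D\bv\|^2=\|\nabla\bv\|^2$ on $\V$. If $\bu\in\Ls$ and $\bv=S^{-1}\bu$, then
$\|\bv\|_{H^2}\leqslant C\|\bu\|$ and $-\Delta\bv+\nabla P=\bu$ for some $P\in V_0$.
For $f\in H^1$,
\begin{align}
\|f\|_{L^4}^2+\|f\|_{L^2(\partial\Omega)}^2&\leqslant C\|f\|\|f\|_{H^1},
\qquad \|f\|_{L^2(\partial\Omega)}\leqslant C\|f\|_{W^{1,4/3}}, \label{Lady}\\
\|f\|_{L^p}&\leqslant C\sqrt p\,\|f\|_{H^1},\qquad 2\leqslant p<\infty, \label{Trud}
\end{align}
where $C$ depends only on $\Omega$. For $f\in H^2$ with $f=0$ or $\partial_\bn f=0$ on
$\partial\Omega$, the Gagliardo-Nirenberg inequality gives
\begin{align}
\|\nabla f\|_{L^4}^2\leqslant C\|f\|_{L^\infty}\|\Delta f\|. \label{GN}
\end{align}
See \cite{BF,Nirenberg,Trudinger} for these facts. We also recall that
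$|\Omega\cap B(x,r)|\geqslant cr^2$ for $x\in\overline\Omega$ and $r\leqslant1$.

Gronwall's lemma will be applied in the following form. Let $y,D,h\geqslant0$ satisfy
\begin{align}
y'+D\leqslant h,\qquad y\leqslant C(1+D)\qquad\text{on }[0,T_*), \label{Gron}
\end{align}
and let the integrals of $h$ over intervals of length at most one be bounded. Since
$y'+y/C\leqslant h+1$, the function $y$ and the corresponding integrals of $D$ are then
bounded, independently of $T_*$.

The variable viscosity is handled by the next lemma, proved in Appendix \ref{app-visc}.

\begin{lemma}\label{lem-visc}
If $\theta\in W^{1,4}$, $\bu\in\V$ and $\bv=S^{-1}\bu$, then
\[
(2\nu(\theta)\D\bu,\D\bv)\geqslant\frac{\underline\nu}2\|\bu\|^2
-C\|\nabla\theta\|_{L^4}^4\|\nabla\bv\|^2 .
\]
\end{lemma}

\subsection{Main Results}
We put $\bg=\mathrm{Ra}\,g\mathbf{e}_2$ and always assume that
\begin{align}
\bu_0\in\Ls,\qquad \phi_0\in H^1,\quad \|\phi_0\|_{L^\infty}\leqslant1,\quad
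|\overline{\phi_0}|<1,\qquad \theta_0\in L^\infty\cap H_0^1. \label{data}
\end{align}
The notions of solution are those of \cite{Chen}.

\begin{definition}[Weak Solutions]
A weak solution on $[0,T]$ is a quadruple $(\bu,\phi,\mu,\theta)$ with
\begin{align*}
&\bu\in L^\infty(0,T;\Ls)\cap L^2(0,T;\V)\cap H^1(0,T;\V'),\qquad \mu\in L^2(0,T;H^1),\\
&\phi\in L^\infty(0,T;H^1)\cap L^4(0,T;H^2)\cap L^2(0,T;W^{2,p})\cap H^1(0,T;(H^1)')
 \quad\text{for all }p\in[2,\infty),\\
&\theta\in L^\infty(0,T;L^\infty\cap H_0^1)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2),
\end{align*}
which takes the initial values in \eqref{IBC} and has the following properties. The
relations $|\phi|<1$, $\mu=-\Delta\phi+W'(\phi)$, $\partial_\bn\phi=0$ and
\eqref{heat} hold almost everywhere. For a.e.\ $t$ and all $\bw\in\V$, $\xi\in H^1$,
\begin{align}
\langle\bu_t,\bw\rangle+(\bu\cdot\nabla\bu,\bw)+(2\nu(\theta)\D\bu,\nabla\bw)
&=(\lambda(\theta)\nabla\phi\otimes\nabla\phi,\nabla\bw)+(\theta\bg,\bw),\label{weaku}\\
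\langle\phi_t,\xi\rangle+(\bu\cdot\nabla\phi,\xi)+(\nabla\mu,\nabla\xi)&=0.\label{weakphi}
\end{align}
\end{definition}

\begin{definition}[Strong Solutions]\label{def-strong}
A strong solution on $[0,T]$ satisfies $|\phi|<1$ and \eqref{NS}--\eqref{IBC} almost
everywhere, for a suitable pressure, and
\begin{align*}
&\bu\in L^\infty(0,T;\V)\cap L^2(0,T;H^2)\cap H^1(0,T;\Ls),\\
&\phi\in L^\infty(0,T;H^3)\cap L^2(0,T;H^4)\cap H^1(0,T;H^1),\\
&\mu\in L^\infty(0,T;H^1)\cap L^2(0,T;H^3)\cap H^1(0,T;(H^1)'),\\
&\theta\in L^\infty(0,T;H^2)\cap L^2(0,T;H^3)\cap W^{1,\infty}(0,T;L^2)\cap H^1(0,T;H_0^1).
\end{align*}
\end{definition}

A solution is global if it is a solution on every $[0,T]$. We take $\bu,\phi,\theta$
continuous in time with values in $\V'$, $(H^1)'$, $L^2$. By weak lower
semicontinuity, their bounds in stronger norms pass from almost every time to every
time. Constants may depend on $\Omega$, the parameters, the norms of the data and
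$1-|\overline{\phi_0}|$. They depend on a time horizon only when written $C_T$.

\begin{thm}[Global Weak Solution]\label{thm-weak}
Under \eqref{data}, problem \eqref{NS}--\eqref{IBC} has a unique global weak solution,
and
\begin{align}
&\|\bu\|_{L^\infty(\Ls)}+\|\phi\|_{L^\infty(H^1)}+\|\theta\|_{L^\infty(L^\infty\cap H^1)}
\notag\\
&\qquad+\|\bu\|_{L^2_\ul(\V)}+\|\bu\|_{L^4_\ul(L^4)}+\|\mu\|_{L^2_\ul(H^1)}
+\|\theta\|_{L^2_\ul(H^2)}\leqslant C. \label{unif}
\end{align}
If moreover $\theta_0\in C^\gamma(\overline\Omega)$ with $\gamma\in(0,1)$, then
\begin{align}
\sup_{t\geqslant0}\|\theta(t)\|_{C^{\beta}(\overline\Omega)}\leqslant C,
\qquad\beta=\gamma/8. \label{holder}
\end{align}
\end{thm}

\begin{thm}[Continuous Dependence]\label{thm-dep}
Let $(\bu,\phi,\theta)$ be the difference of two weak solutions on $[0,T]$, and
$(\bu_0,\phi_0,\theta_0)$ the difference of their data. For $t\in[0,T]$,
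\begin{align}
\|\bu(t)\|_{\V'}^2+\|\phi(t)-\overline\phi\|_{V_0'}^2+\|\theta(t)\|^2
\leqslant e^{C_T}\Big(\|\bu_0\|_{\V'}^2+\|\phi_0-\overline{\phi_0}\|_{V_0'}^2
+\|\theta_0\|^2+|\overline{\phi_0}|\Big). \label{dep}
\end{align}
\end{thm}

\begin{remark}\label{rem-mass}
For equal masses, \eqref{dep} is the estimate of \cite{Chen}. It is stated there
without the term $|\overline{\phi_0}|$ for unequal masses as well, but a term of this
kind (compare \cite{GGGP}) is necessary. Take two data that differ only in that
$\phi_{02}=\phi_{01}+c$, with $c>0$ and $\phi_{01}$ nonconstant. Without the last term,
\eqref{dep} would give $\bu_2=\bu_1$ and $\phi_2=\phi_1+c$. By \eqref{weakphi},
$F'(\phi_1+c)-F'(\phi_1)$ would be constant in $x$ for a.e.\ $t$. The function
$F'(s+c)-F'(s)$ is analytic and unbounded on $(-1,1-c)$, so it is constant on no
interval. Hence the continuous function $\phi_1(t)$ would be constant for a.e.\ $t$,
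which is impossible as $t\to0$.
\end{remark}

\begin{thm}[Global Strong Solution]\label{thm-strong}
In addition to \eqref{data}, let $\bu_0\in\V$, $\theta_0\in H^2$, $\phi_0\in H^2$,
$\partial_\bn\phi_0=0$ and $-\Delta\phi_0+W'(\phi_0)\in H^1$. Then problem
\eqref{NS}--\eqref{IBC} has a unique global strong solution. Its norms in Definition
\ref{def-strong}, taken over $(\tau,\tau+1)$, are bounded independently of
$\tau\geqslant0$. There is $\delta\in(0,1)$ such that
\begin{align}
\|\phi(t)\|_{C(\overline\Omega)}\leqslant1-\delta\qquad\text{for all }t\geqslant0.
\label{sep}
\end{align}
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Global Weak Solutions}\label{sec-weak}
Let $K(s)=\int_0^s\kappa$. This is a bi-Lipschitz map of $\mathbb{R}$, and we always
write $\Theta=K(\theta)$. We have $\theta\in H^2\cap H_0^1$ if and only if
$\Theta\in H^2\cap H_0^1$. In that case
$\Delta\Theta=\nabla\cdot(\kappa(\theta)\nabla\theta)
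=\kappa(\theta)\Delta\theta+\kappa'(\theta)|\nabla\theta|^2$, and \eqref{GN} for
$\Theta$ gives
\begin{align}
\|\nabla\theta\|_{L^4}^2+\|\theta\|_{H^2}
\leqslant C(1+\|\theta\|_{L^\infty})\|\Delta\Theta\|. \label{Kir}
\end{align}

\subsection{Existence}\label{sec-exist}
We construct a global weak solution satisfying \eqref{unif}. Set
$m=\overline{\phi_0}$ and $M=\|\theta_0\|_{L^\infty}$.

\subsubsection{Construction of approximate solutions}
For integers $n\geqslant B$, define $F_n\in C^2(\mathbb{R})$ by
\[
F_n(0)=F_n'(0)=0,\qquad F_n''=\min\{F'',n\}\ \text{ on }(-1,1),\qquad
F_n''=n\ \text{ elsewhere}.
\]
Then $F_n$ is even and convex, and $0\leqslant F_n\leqslant F$ on $[-1,1]$. On any
compact subset of $(-1,1)$, it equals $F$ for large $n$. Uniformly in $n$ and
$s\in\mathbb{R}$,
\begin{align}
F_n(s)+|F_n'(s)|\leqslant CF_n'(s)(s-m)+C. \label{Fn}
\end{align}
Indeed, $F_n(s)\leqslant F(m)+F_n'(s)(s-m)$ by convexity. With $r=(1-|m|)/2$, we have
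$r|F_n'(s)|\leqslant F_n'(s)(s-m)$ if $|s|\geqslant1-r$, and
$|F_n'(s)|\leqslant F'(1-r)$ otherwise.

Let $\Pi_n$ be the spectral projection onto the eigenvalues not exceeding $n^4$. It
refers to the Stokes operator for $\bu$, the Neumann Laplacian for $\phi,\mu$, and the
Dirichlet Laplacian for $\Theta$. In the Neumann case,
\begin{align}
\|f-\Pi_nf\|\leqslant n^{-2}\|\nabla f\|\qquad\text{for }f\in H^1. \label{proj}
\end{align}
We look for $(\bu,\phi,\Theta)$ in the ranges of these projections. Put
$\theta=K^{-1}(\Theta)$ and
\begin{align}
\rho(t)=\min\big\{1,\,(M+2-\|\phi(t)\|_{L^\infty}-\|\theta(t)\|_{L^\infty})_+\big\}.
\label{cutoff}
\end{align}
The approximate system is
\begin{align}
(\bu_t+\bu\cdot\nabla\bu,\bw)+(2\nu(\theta)\D\bu,\nabla\bw)
&=\rho\,(\lambda(\theta)\nabla\phi\otimes\nabla\phi,\nabla\bw)+\rho\,(\theta\bg,\bw),
\label{Gu}\\
\phi_t+\Pi_n(\bu\cdot\nabla\phi)&=\Delta\mu,\qquad
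\mu=-\Delta\phi+\Pi_nF_n'(\phi)-B\phi, \label{Gphi}\\
\Theta_t+\Pi_n(\rho\,\bu\cdot\nabla\Theta)&=\Pi_n(\kappa(\theta)\Delta\Theta),
\label{Gtheta}
\end{align}
for all $\bw\in\Pi_n\Ls$, with data $\Pi_n\bu_0$, $\Pi_n\phi_0$, $\Pi_nK(\theta_0)$.
This is a locally Lipschitz system of ordinary differential equations. It has a
maximal solution, along which $\overline\phi=m$.

\subsubsection{\emph{A priori} estimates}
Each of the four steps has the form \eqref{Gron}, with $h$ controlled by the preceding
steps. No constant depends on $n$ or on time. Note that
$\|\phi\|_{L^\infty}+\|\theta\|_{L^\infty}\leqslant M+2$ whenever $\rho\neq0$.

\smallskip
\textbf{a) Estimate for $\|\Delta\phi\|$.} Test \eqref{Gphi} by $\phi$. The convection
term vanishes, and $F_n''\geqslant B$ outside $(-1,1)$. With
$\widehat\phi=\max\{-1,\min\{\phi,1\}\}$, we get
\[
\frac12\ddt\|\phi-m\|^2+\|\Delta\phi\|^2=\int_\Omega(B-F_n''(\phi))|\nabla\phi|^2\dx
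\leqslant B(\nabla\widehat\phi,\nabla\phi)=-B(\widehat\phi,\Delta\phi).
\]
Thus $\ddt\|\phi-m\|^2+\|\Delta\phi\|^2\leqslant B^2|\Omega|$. Since
$\|\phi-m\|_{H^2}\leqslant C\|\Delta\phi\|$, the function $\phi$ is bounded in
$L^\infty(L^2)\cap L^2_\ul(H^2)$.

\smallskip
\textbf{b) Estimate for $\|\bu\|$.} By \eqref{GN}, the right-hand side of \eqref{Gu} is
at most $C(1+\|\Delta\phi\|)\|\nabla\bw\|$. The choice $\bw=\bu$ gives
\[
\ddt\|\bu\|^2+\underline\nu\|\nabla\bu\|^2\leqslant C(1+\|\Delta\phi\|^2).
\]
So $\bu$ is bounded in $L^\infty(\Ls)\cap L^2_\ul(\V)$, and in $L^4_\ul(L^4)$ by
\eqref{Lady}.

\smallskip
\textbf{c) Estimates for $\|\nabla\phi\|$ and $\|\mu\|_{H^1}$.} Let
$\mathcal{E}=\frac12\|\nabla\phi\|^2+\int_\Omega F_n(\phi)\dx-\frac B2\|\phi\|^2$.
By a), $\mathcal{E}\geqslant\frac12\|\nabla\phi\|^2-C$. Its initial value is bounded,
because convexity and \eqref{proj} give
\[
\int_\Omega F_n(\Pi_n\phi_0)\dx\leqslant\int_\Omega F_n(\phi_0)\dx
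+(F_n'(\Pi_n\phi_0),\Pi_n\phi_0-\phi_0)
\leqslant|\Omega|F(1)+n^{-1}\|\phi_0\|\|\nabla\phi_0\|.
\]
Testing \eqref{Gphi} by $\mu$ yields
$\mathcal{E}'+\|\nabla\mu\|^2=(\phi\bu,\nabla\mu)$. Hence, by b),
\[
\mathcal{E}'+\tfrac12\|\nabla\mu\|^2\leqslant\tfrac12\|\phi\|_{L^\infty}^2\|\bu\|^2
\leqslant C(1+\|\Delta\phi\|^2).
\]
Testing the formula for $\mu$ by $\phi-m$ yields
\[
\|\nabla\phi\|^2+(F_n'(\phi),\phi-m)=(\mu-\overline\mu,\phi-m)+B\|\phi-m\|^2
\leqslant C(1+\|\nabla\mu\|).
\]
In view of \eqref{Fn} and $\overline\mu=\overline{F_n'(\phi)}-Bm$, this implies
\begin{align}
\mathcal{E}\leqslant C(1+\|\nabla\mu\|),\qquad
|\overline\mu|\leqslant C(1+\|\nabla\mu\|). \label{mean}
\end{align}
By \eqref{Gron} with $y=\mathcal{E}+C$, we have bounded $\phi$ in $L^\infty(H^1)$ and
$\mu$ in $L^2_\ul(H^1)$.

\smallskip
\textbf{d) Estimate for $\|\nabla\Theta\|$.} By \eqref{Lady}, \eqref{GN} and b),
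$\rho\|\bu\cdot\nabla\Theta\|\leqslant C\|\nabla\bu\|^{1/2}\|\Delta\Theta\|^{1/2}$.
Testing \eqref{Gtheta} by $-\Delta\Theta$ therefore gives
\[
\ddt\|\nabla\Theta\|^2+\underline\kappa\|\Delta\Theta\|^2\leqslant C\|\nabla\bu\|^2 .
\]
So $\Theta$ is bounded in $L^\infty(H_0^1)\cap L^2_\ul(H^2)$.

\smallskip
In particular, the approximate solutions are global. The projections are contractions
in $L^2$ and for $\|\nabla\cdot\|$, so the equations also give
\[
\|\bu_t\|_{\V'}+\|\phi_t\|_{(H^1)'}+\|\Theta_t\|
\leqslant C(1+\|\nabla\bu\|+\|\Delta\phi\|+\|\nabla\mu\|+\|\Delta\Theta\|).
\]

\subsubsection{Passage to the limit}
We restore the index $n$. A subsequence of $(\bu_n,\phi_n,\mu_n,\Theta_n)$ converges
weakly or weakly-$*$ in the above spaces on every $(0,T)$. The limit
$(\bu,\phi,\mu,\Theta)$ obeys the same bounds, and $(\bu,\phi,\Theta)$ has initial value
$(\bu_0,\phi_0,K(\theta_0))$. By the Aubin-Lions lemma we may assume that
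\[
\bu_n\to\bu\ \text{ in }L^4,\qquad
\phi_n\to\phi,\quad\Theta_n\to\Theta\ \text{ in }W^{1,4}\subset C(\overline\Omega),
\]
both in $L^2(0,T)$ and for a.e.\ $t$. Let $\theta=K^{-1}(\Theta)$ and define $\rho$ by
\eqref{cutoff}. The coefficients $\rho_n$, $\nu(\theta_n)$, $\kappa(\theta_n)$,
$\rho_n\lambda(\theta_n)$, $\rho_n\theta_n$ are uniformly bounded and converge almost
everywhere. The products $\bu_n\otimes\bu_n$, $\nabla\phi_n\otimes\nabla\phi_n$,
$\bu_n\cdot\nabla\phi_n$, $\bu_n\cdot\nabla\Theta_n$ converge in $L^1(0,T;L^2)$. Hence
the three evolution equations in \eqref{Gu}--\eqref{Gtheta} hold in the limit, in weak
form and without projections.

Next, \eqref{proj} and $F_n''\leqslant n$ give
$\|F_n'(\phi_n)-\Pi_nF_n'(\phi_n)\|\leqslant n^{-1}\|\nabla\phi_n\|$. Therefore
\[
F_n'(\phi_n)\rightharpoonup\mu+\Delta\phi+B\phi\qquad\text{in }L^2(\Omega\times(0,T)).
\]
Almost everywhere, $F_n'(\phi_n)\to F'(\phi)$ where $|\phi|<1$, and
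$|F_n'(\phi_n)|\to\infty$ where $|\phi|\geqslant1$. The second set is null by Fatou's
lemma. Thus $|\phi|<1$ and $\mu=-\Delta\phi+W'(\phi)$ almost everywhere.

Dividing the limit of \eqref{Gtheta} by $\kappa(\theta)$, we obtain
$\theta_t+\rho\,\bu\cdot\nabla\theta=\nabla\cdot(\kappa(\theta)\nabla\theta)$. The
field $\rho(t)\bu$ is divergence free, so testing by $(\pm\theta-M)_+$ gives
$|\theta|\leqslant M$. Now $\|\phi\|_{L^\infty}+\|\theta\|_{L^\infty}\leqslant M+1$,
and hence $\rho=1$.

Finally, \eqref{Kir} bounds $\theta$ in $L^2_\ul(H^2)$, and Lemma \ref{lem-ell}(i),(ii)
bounds $\phi$ in $L^4_\ul(H^2)\cap L^2_\ul(W^{2,p})$. We have obtained a global weak
solution satisfying \eqref{unif}.

\subsection{Continuous dependence and uniqueness}\label{sec-dep}
Consider the Hilbert spaces
\[
\X=\V'\times V_0'\times L^2,\qquad \Y=\Ls\times V_0\times H_0^1.
\]
We regard a triple $U=(\bu,\phi,\theta)$ as an element of them by discarding the mean
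of $\phi$. Let $\UU$ be the set of triples such that
\[
\bu\in\V,\quad \theta\in H^2\cap H_0^1,\quad \phi\in H^2,\quad\partial_\bn\phi=0,\quad
|\phi|<1\text{ a.e.},\quad \mu:=-\Delta\phi+W'(\phi)\in H^1,
\]
and let $\UU_R$ be the subset where
$\|\bu\|+\|\nabla\phi\|+\|\theta\|_{L^\infty}\leqslant R$. Set
\[
N(U)=1+\|\nabla\bu\|+\|\nabla\mu\|+\|\Delta\Theta\|,
\]
and define $\A=(\A_1,\A_2,\A_3):\UU\to\X$ by
\begin{align*}
\langle\A_1(U),\bw\rangle&=\big(2\nu(\theta)\D\bu-\bu\otimes\bu
 -\lambda(\theta)\nabla\phi\otimes\nabla\phi,\nabla\bw\big)-(\theta\bg,\bw),\\
\langle\A_2(U),\xi\rangle&=(\nabla\mu-\phi\bu,\nabla\xi),\qquad\qquad
\A_3(U)=\bu\cdot\nabla\theta-\Delta\Theta .
\end{align*}
Every weak solution on $[0,T]$ conserves $\overline\phi$. By definition, it satisfies
for some $R$
\begin{align}
U\in H^1(0,T;\X),\quad N(U)\in L^2(0,T),\qquad
U(t)\in\UU_R\ \text{ and }\ U_t+\A(U)=0\ \text{ for a.e. }t. \label{abstract}
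\end{align}

\begin{lemma}\label{lem-A}
The following hold with constants $c,C>0$ depending on $R$.

\textup{(i)} For $U\in\UU_R$, we have $cN(U)\leqslant1+\|\A(U)\|_\X\leqslant CN(U)$.

\textup{(ii)} For $U_1,U_2\in\UU_R$ and $U=U_1-U_2=(\bu,\phi,\theta)$,
\begin{align*}
(\A(U_1)-\A(U_2),U)_\X\geqslant c\|U\|_\Y^2
&-C\big(N(U_1)^2+N(U_2)^2\big)\|U\|_\X^2\\
&-C|\overline\phi|\,(1+\|\mu_1\|+\|\mu_2\|).
\end{align*}
\end{lemma}

\begin{proof}
On $\UU_R$, the inequalities \eqref{Lady}, \eqref{GN}, \eqref{Kir} and Lemma
\ref{lem-ell}(i) give
\begin{align}
\|\bu\|_{L^4}^2\leqslant C\|\nabla\bu\|,\qquad
\|\nabla\phi\|_{L^4}^2\leqslant C(1+\|\nabla\mu\|),\qquad
\|\nabla\theta\|_{L^4}^2\leqslant C\|\Delta\Theta\|. \label{L4}
\end{align}

(i) The upper bound is immediate from \eqref{L4}. For the lower bound, test $\A_2$ by
$\mu-\overline\mu$, test $\A_1$ by $\bu$, and use the formula for $\A_3$. We get in turn
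\begin{gather*}
\|\nabla\mu\|\leqslant\|\A_2(U)\|_{V_0'}+R,\qquad
\|\nabla\bu\|\leqslant C(1+\|\A_1(U)\|_{\V'}+\|\nabla\mu\|),\\
\|\Delta\Theta\|\leqslant\|\A_3(U)\|+C\|\nabla\bu\|^{1/2}\|\Delta\Theta\|^{1/2},
\end{gather*}
and Young's inequality finishes the proof.

(ii) Put $\bv=S^{-1}\bu$ and $\psi=A_0^{-1}\phi$, so that
$-\Delta\psi=\phi-\overline\phi$ and $\partial_\bn\psi=0$. Taking the inner product
with $U$ in $\X$ means testing by $(\bv,\psi,\theta)$. Since
$(\nabla(\mu_1-\mu_2),\nabla\psi)=(\mu_1-\mu_2,\phi-\overline\phi)$ and
$(\bu_1\cdot\nabla\theta,\theta)=0$, the left-hand side of (ii) equals
\begin{align}
(2\nu(\theta_1)\D\bu,\D\bv)+\|\nabla\phi\|^2+(\kappa(\theta_1)\nabla\theta,\nabla\theta)
+(F'(\phi_1)-F'(\phi_2),\phi-\overline\phi)+I, \label{split}
\end{align}
where
\begin{align*}
I={}&\big(2(\nu(\theta_1)-\nu(\theta_2))\D\bu_2-\bu_1\otimes\bu-\bu\otimes\bu_2,
 \nabla\bv\big)-(\theta\bg,\bv)\\
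&-\big(\lambda(\theta_1)(\nabla\phi_1\otimes\nabla\phi+\nabla\phi\otimes\nabla\phi_2)
 +(\lambda(\theta_1)-\lambda(\theta_2))\nabla\phi_2\otimes\nabla\phi_2,\nabla\bv\big)\\
&+(\bu_1\cdot\nabla\phi+\bu\cdot\nabla\phi_2,\psi)-B(\nabla\phi,\nabla\psi)
 +(\bu\cdot\nabla\theta_2,\theta)
 +\big((\kappa(\theta_1)-\kappa(\theta_2))\nabla\theta_2,\nabla\theta\big).
\end{align*}
By Lemma \ref{lem-visc} and \eqref{L4}, the first three terms of \eqref{split} add up
to at least $c\|U\|_\Y^2-CN(U_1)^2\|U\|_\X^2$. By the monotonicity of $F'$ and Lemma
\ref{lem-ell}(ii), the fourth is at least $-C|\overline\phi|(1+\|\mu_1\|+\|\mu_2\|)$.

All terms of $I$ can be estimated at once. Each integrand is bounded by
$C(GHZ+G^2Z^2)$, where
\begin{gather*}
G=1+|\nabla\bu_2|^{1/2}+\sum_{i=1}^2\big(|\bu_i|+|\nabla\phi_i|+|\nabla\theta_i|\big),\\
H=|\bu|+|\nabla\phi|+|\nabla\theta|,\qquad
Z=|\bv|+|\nabla\bv|+|\psi|+|\nabla\psi|+|\theta|.
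\end{gather*}
Clearly $\|H\|\leqslant C\|U\|_\Y$. By \eqref{Lady} and the $H^2$ estimates for $\bv$
and $\psi$, we have $\|Z\|_{L^4}^2\leqslant C\|U\|_\X\|U\|_\Y$. Therefore
\[
|I|\leqslant C\|G\|_{L^4}\|U\|_\Y^{3/2}\|U\|_\X^{1/2}
+C\|G\|_{L^4}^2\|U\|_\Y\|U\|_\X
\leqslant\frac c2\|U\|_\Y^2+C\|G\|_{L^4}^4\|U\|_\X^2 .
\]
Finally, $\|G\|_{L^4}^4\leqslant C(N(U_1)^2+N(U_2)^2)$ by \eqref{L4}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-dep}}]
By \eqref{abstract} and Lemma \ref{lem-A}(ii), the difference $U$ of two weak solutions
satisfies
\begin{align}
\ddt\|U\|_\X^2+c\|U\|_\Y^2\leqslant C\big(N(U_1)^2+N(U_2)^2\big)\|U\|_\X^2
+C|\overline{\phi_0}|\,(1+\|\mu_1\|+\|\mu_2\|). \label{diff}
\end{align}
Gronwall's lemma gives \eqref{dep}, at first with a constant that depends on the norms
of the two solutions. This proves uniqueness. Every weak solution is therefore the one
constructed in Section \ref{sec-exist} and satisfies \eqref{unif}. So the constant is
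controlled by the data and $T$.
\end{proof}

\subsection{Smoothing and the H\"older estimate}
From now on, $U$ is the global weak solution. By \eqref{unif}, a single $R$ works for
all times, and
\begin{align}
\sup_{\tau\geqslant0}\int_\tau^{\tau+1}N(U(t))^2\,\dd t\leqslant C. \label{Nint}
\end{align}

\begin{lemma}\label{lem-time}
If $s\geqslant0$ and $U(s)\in\UU$, then, with $C$ independent of $s$,
\[
\|U_t\|_{L^\infty(s,s+2;\X)}+\|U_t\|_{L^2(s,s+2;\Y)}+\|N(U)\|_{L^\infty(s,s+2)}
\leqslant CN(U(s)).
\]
\end{lemma}

\begin{proof}
All the states compared below have the same mass. Let $d(h)=\|U(s+h)-U(s)\|_\X$. By
\eqref{abstract} and Lemma \ref{lem-A}(ii) for the pair $U(s+h)$, $U(s)$,
\[
dd'=-\big(\A(U(s+h)),U(s+h)-U(s)\big)_\X\leqslant jd^2+\|\A(U(s))\|_\X\,d
\qquad\text{for a.e. }h>0,
\]
where $j(h)=C(N(U(s+h))^2+N(U(s))^2)$ is locally integrable. Since $d(0)=0$, it follows
that $d(h)\leqslant h\|\A(U(s))\|_\X\exp\int_0^hj$. By Lemma \ref{lem-A}(i),
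\[
\limsup_{h\to0^+}\frac{d(h)}h\leqslant CN(U(s)).
\]
Now apply \eqref{diff} to the solutions $U(\cdot+h)$ and $U$ on $(s,s+2)$. By
\eqref{Nint} and Gronwall's lemma,
\[
\|U(\cdot+h)-U\|_{L^\infty(s,s+2;\X)}+\|U(\cdot+h)-U\|_{L^2(s,s+2;\Y)}\leqslant Cd(h).
\]
Dividing by $h$ and letting $h\to0$ gives the bounds for $U_t$. The bound for $N(U)$
follows from $\A(U)=-U_t$ and Lemma \ref{lem-A}(i).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-weak}}]
Only \eqref{holder} is left. Given $t>0$, let $r=\min\{t,1\}$. By \eqref{Nint}, there is
$s\in(t-r,t)$ with $U(s)\in\UU$ and $N(U(s))^2\leqslant C/r$. Lemma \ref{lem-time} and
\eqref{Kir} give
\begin{align}
\|\theta(t)\|_{C^{1/2}(\overline\Omega)}\leqslant C\|\theta(t)\|_{H^2}
\leqslant C\max\{1,t^{-1/2}\}. \label{smooth}
\end{align}
This settles the case $t\geqslant1$. Fix $t=\varepsilon^2$ with $0<\varepsilon<1$.

Extend $\theta_0$ by zero, which preserves $L=[\theta_0]_\gamma$. The function
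$\operatorname{sgn}(\theta_0)(|\theta_0|-L\varepsilon^\gamma)_+$ vanishes within
distance $\varepsilon$ of $\partial\Omega$. Mollifying it at radius $\varepsilon/2$, we
obtain $\eta\in C_0^\infty(\Omega)$ with
\[
[\eta]_\gamma\leqslant L,\qquad\|\eta-\theta_0\|_{L^\infty}\leqslant2L\varepsilon^\gamma,
\qquad\|\nabla\eta\|_{L^\infty}\leqslant C\varepsilon^{\gamma-1}.
\]
Set $z=\varepsilon^{-\gamma}(\theta-\eta)$ and $\bq=\varepsilon^{-\gamma}\nabla\eta$.
Then $|z(0)|\leqslant2L$, $|\bq|\leqslant C/\varepsilon$, $z=0$ on $\partial\Omega$, and
\[
z_t+\bu\cdot(\nabla z+\bq)=\nabla\cdot\big(\kappa(\theta)(\nabla z+\bq)\big).
\]
Fix an even integer $p\geqslant16/\gamma$ and test by $z^{p-1}$. Since
$(\nabla z+\bq)\cdot\nabla z\geqslant-|\bq|^2/4$,
\[
\ddt\|z\|_{L^p}^p\leqslant C\varepsilon^{-2}\|z\|_{L^p}^{p-2}
+C\varepsilon^{-1}\|\bu\|_{L^p}\|z\|_{L^p}^{p-1}
\leqslant C\big(\varepsilon^{-2}+\|\nabla\bu\|^2\big)\big(1+\|z\|_{L^p}^p\big).
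\]
Gronwall's lemma on $(0,\varepsilon^2)$ gives $\|z(t)\|_{L^p}\leqslant C$, independently
of $\varepsilon$. Together with \eqref{smooth}, this shows that $w=\theta(t)-\eta$
satisfies
\[
\|w\|_{L^p}\leqslant C\varepsilon^\gamma,\qquad[w]_{1/2}\leqslant C\varepsilon^{-1}.
\]
Comparing $w(x)$ with its average over $\Omega\cap B(x,\varepsilon^4)$, we find
$|w(x)|\leqslant C(\varepsilon^{\gamma-8/p}+\varepsilon)\leqslant C\varepsilon^{\gamma/2}$.
Consequently,
\[
|w(x)-w(y)|\leqslant
\begin{cases}
C\varepsilon^{\gamma/2}\leqslant C|x-y|^{\gamma/8},&|x-y|\geqslant\varepsilon^4,\\
C\varepsilon^{-1}|x-y|^{1/2}\leqslant C|x-y|^{1/4},&|x-y|\leqslant\varepsilon^4.
\end{cases}
\]
Since $[\eta]_\gamma\leqslant L$ and $|\theta|\leqslant M$, this proves \eqref{holder}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Global Strong Solutions}\label{sec-strong}
\begin{proof}[\textbf{Proof of Theorem \ref{thm-strong}}]
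Strong solutions are weak solutions, so they are unique. We show that the weak solution
is strong. The hypotheses say that $U(0)\in\UU$. By \eqref{Nint}, each interval
$(k,k+1)$, $k=0,1,\dots$, contains a time $s_k$ with $U(s_k)\in\UU$ and
$N(U(s_k))\leqslant C$. Lemma \ref{lem-time} at $s=0$ and at these times, together with
\eqref{Kir}, gives
\begin{gather*}
\bu\in L^\infty(\V),\qquad\nabla\mu\in L^\infty(L^2),\qquad\theta\in L^\infty(H^2),\\
\bu_t\in L^2_\ul(\Ls),\qquad\phi_t\in L^2_\ul(V_0),\qquad
\theta_t\in L^\infty(L^2)\cap L^2_\ul(H_0^1).
\end{gather*}
The rest is elliptic regularity at almost every fixed time.

\smallskip
\textbf{Strict separation.} The proofs of \eqref{Fn} and \eqref{mean} apply with $F$ in
place of $F_n$, so $\mu\in L^\infty(H^1)$. Lemma \ref{lem-ell} gives
$\phi\in L^\infty(H^2)$ and \eqref{sep}. Hence $W'(\phi)\in L^\infty(H^2)$, and the
equation $-\Delta\phi=\mu-W'(\phi)$ gives $\phi\in L^\infty(H^3)$.

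\smallskip
\textbf{Estimate for $\|\bu\|_{H^2}$.} Let
$\bff=\theta\bg-\bu_t-\nabla\cdot(\lambda(\theta)\nabla\phi\otimes\nabla\phi)$, so that
$\|\bff\|\leqslant\|\bu_t\|+C$. By \eqref{weaku}, $\bv=\bu(t)$ solves the linear problem
\[
(2\nu(\theta)\D\bv,\D\bw)+(\bu\cdot\nabla\bv,\bw)=(\bff,\bw)\qquad\text{for all }\bw\in\V.
\]
Its bilinear form is bounded and coercive on $\V$. The Galerkin approximations
$\bv_n\in\Pi_n\Ls$ therefore converge to $\bu(t)$ in $\V$, and
$\|\nabla\bv_n\|\leqslant C\|\bff\|$. Take $\bw=S\bv_n$. Lemma \ref{lem-visc} and
\eqref{Lady} give
\[
\frac{\underline\nu}2\|S\bv_n\|^2\leqslant C\|\nabla\bv_n\|^2+\|\bff\|\|S\bv_n\|
+C\|\nabla\bv_n\|^{1/2}\|S\bv_n\|^{3/2}.
\]
Thus $\|\bv_n\|_{H^2}\leqslant C\|\bff\|$, and $\bu\in L^2_\ul(H^2)$. The Helmholtz
decomposition now provides a pressure for which \eqref{NS} holds almost everywhere. It
absorbs the isotropic part of $\sigma$ and the constant force
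$\mathrm{Ga}\,g\mathbf{e}_2$.

\smallskip
\textbf{Remaining estimates.} Products of $H^2$ and $H^1$ functions belong to $H^1$. So
the right-hand sides of
\[
\Delta\mu=\phi_t+\bu\cdot\nabla\phi,\qquad\Delta\Theta=\theta_t+\bu\cdot\nabla\theta
\]
lie in $L^2_\ul(H^1)$. The first equation holds in the weak Neumann form
\eqref{weakphi}. Hence $\mu,\Theta\in L^2_\ul(H^3)$ and $\partial_\bn\mu=0$. Then
$-\Delta\phi=\mu-W'(\phi)$ gives $\phi\in L^2_\ul(H^4)$, and
$\langle\mu_t,\xi\rangle=(\nabla\phi_t,\nabla\xi)+(W''(\phi)\phi_t,\xi)$ gives
$\mu_t\in L^2_\ul((H^1)')$. Finally, $1/\kappa(\theta)\in L^\infty(H^2)$ and $H^2$ is an
algebra, so $\nabla\theta=\nabla\Theta/\kappa(\theta)\in L^2_\ul(H^2)$.
\end{proof}

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An Elliptic Problem with Singular Nonlinearity}\label{app-ell}
\begin{lemma}\label{lem-ell}
Let $\phi\in H^2$ satisfy $\partial_\bn\phi=0$, $|\phi|<1$ a.e., and
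$\mu:=-\Delta\phi+W'(\phi)\in H^1$. Then:

\textup{(i)} $\|\Delta\phi\|^2\leqslant\|\nabla\mu\|\|\nabla\phi\|+B\|\nabla\phi\|^2$.

\textup{(ii)} For $2\leqslant p<\infty$,
$\|F'(\phi)\|_{L^p}\leqslant\|\mu+B\phi\|_{L^p}$ and
$\|\phi\|_{W^{2,p}}\leqslant C_p(1+\|\mu\|_{H^1})$.

\textup{(iii)} $\|\phi\|_{C(\overline\Omega)}\leqslant1-\delta$, where $\delta>0$ depends
only on $\Omega$, $A$, $B$ and an upper bound for $\|\mu\|_{H^1}$.
\end{lemma}

\begin{proof}
We have $-\Delta\phi+F'(\phi)=\mu+B\phi$. Let $f_k=\max\{-k,\min\{F',k\}\}$ and
$\zeta=|f_k|^{p-2}f_k$. The function $\zeta$ is Lipschitz and nondecreasing, so
$(-\Delta\phi,\zeta(\phi))\geqslant0$. Testing the equation by $\zeta(\phi)$ gives
$\|f_k(\phi)\|_{L^p}\leqslant\|\mu+B\phi\|_{L^p}$. Letting $k\to\infty$ and using
elliptic regularity, we get (ii). The case $p=2$ also shows that
$(-\Delta\phi,F'(\phi))\geqslant0$, so testing the equation by $-\Delta\phi$ gives (i).

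For (iii), part (ii) and \eqref{Trud} give $[\phi]_{1/2}\leqslant C$ and
$\|F'(\phi)\|_{L^p}\leqslant C\sqrt p$, with $C$ independent of $p$. Suppose that
$|\phi(x_0)|\geqslant1-e^{-p}$ for some $x_0\in\overline\Omega$ and $p\geqslant2$. Then
$1-|\phi|\leqslant Ce^{-p}$ on $E=\Omega\cap B(x_0,e^{-2p})$. Since
$|F'(s)|\geqslant-\frac A2\ln(1-|s|)$ and $|E|\geqslant ce^{-4p}$,
\[
\frac A2(p-\ln C)\leqslant|E|^{-1/p}\|F'(\phi)\|_{L^p}\leqslant C\sqrt p .
\]
This fails for a sufficiently large $p$, and (iii) holds with $\delta=e^{-p}$.
\end{proof}

\section{Proof of Lemma \ref{lem-visc}}\label{app-visc}
\begin{proof}
Write $-\Delta\bv+\nabla P=\bu$ with $P\in V_0$. We first prove the estimate of
\cite[Lemma 3.1]{GGGP},
\begin{align}
\|P\|_{L^4}\leqslant C\|\nabla\bv\|^{1/2}\|\bu\|^{1/2}. \label{press}
\end{align}
Let $h=A_0^{-1}(P^3)\in H^2$. By \eqref{Lady} and elliptic regularity,
$\|\nabla h\|_{L^2(\partial\Omega)}\leqslant C\|h\|_{W^{2,4/3}}\leqslant C\|P\|_{L^4}^3$.
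With $\omega=\partial_1v_2-\partial_2v_1$, we have
$\Delta\bv=(-\partial_2\omega,\partial_1\omega)$. Since $(\bu,\nabla h)=0$,
\[
\|P\|_{L^4}^4=(\nabla P,\nabla h)=(\Delta\bv,\nabla h)
=\int_{\partial\Omega}\omega\,(n_1\partial_2h-n_2\partial_1h)\,\dd s
\leqslant C\|\omega\|_{L^2(\partial\Omega)}\|P\|_{L^4}^3 .
\]
The first inequality in \eqref{Lady}, applied to $\omega$, now gives \eqref{press}.

Abbreviate $\nu=\nu(\theta)$. We integrate by parts, using
$2\nabla\cdot\D\bv=\Delta\bv=\nabla P-\bu$ and $\nabla\cdot\bu=0$:
\[
(2\nu\D\bu,\D\bv)=-(\bu,\nabla\cdot(2\nu\D\bv))
=(\nu\bu,\bu)-\big(\bu,(2\D\bv-P\,\mathbb{I}_2)\nabla\nu\big).
\]
By \eqref{Lady} and \eqref{press}, the last term is at most
$C\|\nabla\theta\|_{L^4}\|\nabla\bv\|^{1/2}\|\bu\|^{3/2}$ in absolute value. The lemma
follows from Young's inequality.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
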